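\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Test}{C_0^{\infty}}

\title{A short proof that the (generalised) Hadamard condition implies the
microlocal spectrum condition for (generalised) free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sanders' theorem that a generalised Hadamard state of
a field with scalar commutation relations has smooth truncated $n$-point
distributions for all $n\neq 2$, and therefore satisfies the microlocal
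spectrum condition. By a formula of Good, the truncated $n$-point distribution
is an ordinary expectation value for a sum of $n$ independent copies of the
field, weighted with the $n$-th roots of unity. We observe that these sums
commute when $n\ge 3$, because the squares of the roots add up to zero. The
theorem then follows from the Cauchy-Schwarz inequality. The proof needs no
induction on $n$, and the only wave front set that occurs in it is the one in
the hypothesis. It also covers vector-valued fields, even states with
anti-commutation relations and the analytic case.
\end{abstract}

\section{Introduction}

In curved spacetime the positivity of the energy is replaced by conditions on
wave front sets. Radzikowski \cite{Radzikowski} showed that the Hadamard
condition for the free scalar field is a condition of this kind on the
two-point distribution. Brunetti, Fredenhagen and K\"ohler \cite{BFK} then
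formulated the microlocal spectrum condition ($\mu$SC), which constrains all
$n$-point distributions. These higher distributions matter in perturbation
theory. Hollands and Ruan \cite{HR} proved that a state of the free field
extends continuously to the algebra of Wick polynomials exactly when it is
Hadamard and its truncated $n$-point distributions $\omega^T_n$ are smooth for
$n\neq 2$.

Sanders (\cite{Sanders} theorem 4.2) discovered that the last requirement is
automatic. His theorem assumes only that the commutator of two smeared fields
is a scalar and that the two-point distribution satisfies a generalised
Hadamard condition. Fewster (\cite{Fewster} theorem 5.24) has since adapted it
to bosonic and fermionic theories governed by Green-hyperbolic operators.

The proof in \cite{Sanders} has three steps. First, an induction on $n$, which
tracks cancellations in a sum over partitions, shows that $\omega^T_n$ is
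symmetric for $n\neq2$ (see also \cite{LP} proposition 3.9). Second, the
microlocal calculus of Hilbert space-valued distributions \cite{SVW} shows that
the two outermost covectors of a point in $WF(\omega_n)$ lie in opposite causal
cones. Third, this information is passed from $\omega_n$ to $\omega^T_n$
through the recursion that defines the latter, using the estimate for the wave
front set of a tensor product. Symmetry then forces all covectors to vanish.

In this note we replace these steps by one identity. Take $n$ independent
copies $\Phi_1,\ldots,\Phi_n$ of the field and put
$\Psi:=\sum_a\zeta^a\Phi_a$ with $\zeta:=e^{2\pi i/n}$. Then
\[
n\,\omega^T_n(f_1,\ldots,f_n)=\langle\Psi(f_1)\cdots\Psi(f_n)\rangle .
\]
The commutator of $\Psi$ is that of the field multiplied by
$\sum_a\zeta^{2a}$, which is zero for $n\ge3$. To estimate a Fourier transform
of $\omega^T_n$ we can therefore move the factor with the largest frequency to
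the left or to the right, according to the sign of its energy, and apply the
Cauchy-Schwarz inequality.

The identity is not new. For random variables it is due to Good
\cite{Good1,Good2}, in statistical mechanics it is attributed to Cartier (see
\cite{Sylvester}), and Lehner \cite{Lehner} developed it for non-commuting
variables, including graded ones. We reproduce the standard short proof. The
idea of using positivity at both ends of a product comes from \cite{Sanders},
and positivity is already central in \cite{HR}. Reading the Hadamard condition
as a decay property of the vectors $\Phi(f)\Omega$ goes back to \cite{SVW}. Our
contribution is the observation that scalar commutation relations make Good's
operators commute, together with the proof that results from it. We have not
found this argument in the literature.

We fix our notation in section \ref{sec_states}, where we also restate the
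Hadamard condition as an estimate. The field $\Psi$ is the subject of section
\ref{sec_copies}, and section \ref{sec_main} contains the theorem and the
$\mu$SC. The entire proof of the theorem consists of lemma \ref{lem_decay},
proposition \ref{prop_Psi} and the argument following theorem \ref{thm_main}.
Section \ref{sec_variants} treats the variants announced in \cite{Sanders}, and
section \ref{sec_concl} contains some final remarks. Apart from the
GNS-construction we rely only on textbook facts from \cite{Hoermander}, which
we state where they are needed.

\section{States and the generalised Hadamard condition}\label{sec_states}

Let $M$ be a smooth time-oriented Lorentzian manifold of dimension $D\ge2$ and
signature $+-\ldots-$. We write $V^{*+}$ and $V^{*-}$ for the cones of future
and past pointing causal covectors, zero included, and $\mathcal{Z}$ for the
zero section of a cotangent bundle. Distributions are functionals on
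test-functions; the volume density that identifies functions with
distributions has no effect on regularity. We number arguments from left to
right, which is opposite to the order in \cite{Sanders}.

A state $\omega$ of a real scalar field, i.e.~a state on the Borchers-Uhlmann
algebra of $M$, is given by its $n$-point distributions $\omega_n$ on $M^n$.
The GNS-construction provides an inner product space $\mathcal{D}$, a unit
vector $\Omega\in\mathcal{D}$ and operators $\Phi(f)$ on $\mathcal{D}$, linear
in $f\in\Test(M)$, such that
\[
\omega_n(f_1,\ldots,f_n)=\langle\Omega,\Phi(f_1)\cdots\Phi(f_n)\Omega\rangle,
\qquad \Phi(f)^{\dagger}=\Phi(\bar f).
\]
Here $^\dagger$ is the adjoint on $\mathcal{D}$. The truncated distributions
$\omega^T_n$, $n\ge1$, are determined by
\begin{equation}\label{eqn_trunc}
\omega_n(f_1,\ldots,f_n)=\sum_{P}\prod_{r\in P}\omega^T(f_r),
\end{equation}
where $P$ runs over the partitions of $\{1,\ldots,n\}$ and
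$\omega^T(f_r):=\omega^T_m(f_{i_1},\ldots,f_{i_m})$ for a block
$r=\{i_1<\ldots<i_m\}$.

The admissible singularities are described by graphs \cite{BFK,Sanders}.
\begin{definition}
An \emph{immersed graph} on the points $x_1,\ldots,x_n\in M$ is a finite family
of edges. An edge between indices $i<j$ is a piecewise smooth curve from $x_i$
to $x_j$ with a parallel covector field $\xi$ along it, taking values in
$V^{*+}$. It contributes $-\xi(x_i)$ to slot $i$ and $\xi(x_j)$ to slot $j$.
The graph \emph{instantiates} $(x_1,k_1;\ldots;x_n,k_n)$ if each $k_i$ is the
sum of the contributions to slot $i$.

The set of instantiated points in $T^*M^n\setminus\mathcal{Z}$ is called
$\Gamma_n$. Allowing only causal or only light-like curves gives the subsets
$\Gamma^c_n$ and $\Gamma^{ll}_n$, and $\Gamma^\bullet_n$ stands for any one of
the three.
\end{definition}

\begin{definition}
We call $\omega$ a \emph{generalised Hadamard state} if
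$WF(\omega_2)\subset\Gamma_2$. It satisfies the \emph{$\mu$SC} (with smooth,
causal or light-like immersions) if $WF(\omega_n)\subset\Gamma^\bullet_n$ for
all $n$.
\end{definition}
All that the proof of the theorem uses about $\Gamma_2$ is the evident inclusion
\begin{equation}\label{eqn_cones}
\Gamma_2\subset V^{*-}\times V^{*+}.
\end{equation}

Recall that the Fourier transform $\hat v(k):=v(e^{-ik\cdot x})$ of a compactly
supported distribution $v$ on $\R^d$ is polynomially bounded, and that $v$ is
smooth if $\hat v$ decays rapidly, i.e.~faster than every power of $|k|$.
Moreover, $\hat v$ decays rapidly on any closed cone that contains no covector
of $WF(v)$ (\cite{Hoermander} proposition 8.1.3 and compactness of the sphere).

Every point of $M$ lies in a chart $U$ on which the coordinate vector field
$\partial_0$ is time-like and future pointing. For a real $\chi\in\Test(U)$ and
$k\in\R^D$ we put $\chi^k(x):=\chi(x)e^{-ik\cdot x}$, so that
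$\overline{\chi^k}=\chi^{-k}$.

\begin{lemma}\label{lem_decay}
For a generalised Hadamard state the function
$\min\{\|\Phi(\chi^k)\Omega\|,\|\Phi(\chi^{-k})\Omega\|\}$ of $k\in\R^D$ decays
rapidly.
\end{lemma}
\begin{proof*}
We have $\|\Phi(\chi^k)\Omega\|^2=\hat v(-k,k)$ for
$v:=(\chi\otimes\chi)\omega_2$. Non-zero covectors in $V^{*+}$ are positive on
$\partial_0$. By (\ref{eqn_cones}), $WF(v)\subset WF(\omega_2)$ therefore
contains no covector $(-k,k)$ with $k$ in the half-space
$F:=\{k:k(\partial_0)\le0\}$. So $\|\Phi(\chi^k)\Omega\|$ decays rapidly on
$F$, and one of $\pm k$ always lies in $F$.
\end{proof*}

\section{Independent copies of a generalised free field}\label{sec_copies}

We now add the second hypothesis, which involves neither an equation of motion
nor causality.
\begin{definition}
We call $\omega$ a \emph{generalised free field state} with commutator $E$, a
distribution on $M^2$, if $[\Phi(f),\Phi(h)]=iE(f,h)I$ on $\mathcal{D}$ for all
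$f,h\in\Test(M)$.
\end{definition}

Fix $n\ge1$. On the algebraic tensor product $\mathcal{D}^{\otimes n}$ let
$\Phi_a(f)$ act as $\Phi(f)$ on the $a$-th factor, and define
\[
\Omega_n:=\Omega^{\otimes n},\qquad \zeta:=e^{2\pi i/n},\qquad
\Psi(f):=\sum_{a=1}^n\zeta^a\Phi_a(f).
\]
Both parts of the next result come from the fact that
$\sum_{a=1}^n\zeta^{am}=0$ for $0<m<n$.

\begin{proposition}\label{prop_Psi}
For every state we have Good's formula
\begin{equation}\label{eqn_Good}
n\,\omega^T_n(f_1,\ldots,f_n)=
\langle\Omega_n,\Psi(f_1)\cdots\Psi(f_n)\Omega_n\rangle .
\end{equation}
If $\omega$ is a generalised free field state and $n\ge3$, then the operators
$\Psi(f)$ commute with each other.
\end{proposition}
\begin{proof*}
Expand the product as a sum over all maps $c$ from $\{1,\ldots,n\}$ to itself.
Applying (\ref{eqn_trunc}) in each tensor factor gives
\begin{equation}\label{eqn_colour}
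\langle\Omega_n,\Phi_{c(1)}(f_1)\cdots\Phi_{c(n)}(f_n)\Omega_n\rangle
=\sum_{P}\prod_{r\in P}\omega^T(f_r),
\end{equation}
where only those $P$ occur on whose blocks $c$ is constant. Multiply by
$\zeta^{c(1)+\ldots+c(n)}$ and sum over $c$. For a given $P$ the value $a$ of
$c$ is chosen freely on each block, so the right-hand side of (\ref{eqn_Good})
equals
\[
\sum_P\prod_{r\in P}\Big(\sum_{a=1}^n\zeta^{a|r|}\Big)\omega^T(f_r).
\]
Only the partition with a single block survives, which proves (\ref{eqn_Good}).
Finally, different copies commute, so for $n\ge3$
\[
[\Psi(f),\Psi(h)]=iE(f,h)\sum_{a=1}^n\zeta^{2a}I=0 .
\]
\end{proof*}

\section{Smoothness of the truncated distributions and the microlocal spectrum
condition}\label{sec_main}

We can now prove theorem 4.2 of \cite{Sanders}.

\begin{theorem}[Sanders]\label{thm_main}
If a generalised free field state $\omega$ is a generalised Hadamard state,
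then $\omega^T_n$ is smooth for every $n\neq2$, and so is
$\omega_2-\omega^T_2$.
\end{theorem}
\begin{proof*}
Fix $n\neq2$ and points $x_1,\ldots,x_n\in M$. For each $i$ choose a chart and
a cut-off function $\chi_i$ as in lemma \ref{lem_decay}, with $\chi_i=1$ near
$x_i$. The Fourier transform of
$u:=(\chi_1\otimes\ldots\otimes\chi_n)\omega^T_n$ at $k=(k_1,\ldots,k_n)$ is
\[
\hat u(k)=\omega^T_n(f_1,\ldots,f_n),\qquad f_i:=\chi_i^{k_i},
\]
and we have to show that it decays rapidly.

Given $k$, choose $j$ with $|k_j|$ maximal and put
$A:=\prod_{i\neq j}\Psi(f_i)$, so $A=I$ if $n=1$. By proposition
\ref{prop_Psi} we may place $\Psi(f_j)$ at either end of the product:
\[
n\,\hat u(k)=\langle A^\dagger\Omega_n,\Psi(f_j)\Omega_n\rangle
=\langle\Psi(f_j)^\dagger\Omega_n,A\Omega_n\rangle .
\]
Since $\|\Psi(f)\Omega_n\|\le n\|\Phi(f)\Omega\|$ and
$\|\Psi(f)^\dagger\Omega_n\|\le n\|\Phi(\bar f)\Omega\|$, the Cauchy-Schwarz
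inequality yields
\begin{equation}\label{eqn_CS}
|\hat u(k)|\le
\max\big\{\|A\Omega_n\|,\|A^\dagger\Omega_n\|\big\}\cdot
\min\big\{\|\Phi(f_j)\Omega\|,\|\Phi(\bar f_j)\Omega\|\big\}.
\end{equation}
The first factor is polynomially bounded in $k$. Indeed, $\|A\Omega_n\|^2$ and
$\|A^\dagger\Omega_n\|^2$ expand into finitely many products of distributions
$\omega_m$ evaluated on the functions $\chi_i^{\pm k_i}$, i.e.~of Fourier
transforms of fixed compactly supported distributions. The second factor decays
rapidly in $k_j$ by lemma \ref{lem_decay}, and $|k_j|\ge|k|/\sqrt n$. Hence
$\hat u$ decays rapidly and $\omega^T_n$ is smooth near $(x_1,\ldots,x_n)$.

The last claim follows from the case $n=1$, as
$\omega_2-\omega_2^T=\omega^T_1\otimes\omega^T_1$.
\end{proof*}

The passage to the $\mu$SC (\cite{Sanders} corollary 4.3) is the same as for
quasi-free states \cite{BFK}, and we include it for completeness. It uses the
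inclusion
\begin{equation}\label{eqn_tensor}
WF(u\otimes v)\subset(WF(u)\cup\mathcal{Z})\times(WF(v)\cup\mathcal{Z}),
\end{equation}
which is contained in \cite{Hoermander} theorem 8.2.9.

\begin{corollary}\label{cor_mSC}
A generalised free field state with commutator $E$ satisfies the $\mu$SC with
smooth immersions if and only if it is a generalised Hadamard state. In that
case $WF(\omega_2)=WF(E)\cap\Gamma_2$, and each point of $WF(\omega_n)$ is
instantiated by a disjoint union of isolated vertices and of two-vertex graphs
that instantiate points of $WF(\omega_2)$. If in addition
$WF(E)\subset\Gamma_2^\bullet\cup-\Gamma_2^\bullet$, then
$WF(\omega_n)\subset\Gamma^\bullet_n$ for all $n$.
\end{corollary}
\begin{proof*}
The $\mu$SC contains the generalised Hadamard condition as the case $n=2$.
Conversely, assume that condition. By theorem \ref{thm_main} each term of
(\ref{eqn_trunc}) is a tensor product of smooth functions and of copies of
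$\omega^T_2$, and $WF(\omega^T_2)=WF(\omega_2)$. By (\ref{eqn_tensor}), a point
of $WF(\omega_n)$ therefore has $(x_i,k_i;x_j,k_j)\in WF(\omega_2)$ for certain
disjoint pairs $i<j$, while all its other covectors vanish. The union of
instantiating graphs for these pairs instantiates the point.

Next, $iE(f,h)=\omega_2(f,h)-\omega_2(h,f)$. The wave front set of the second
term lies in $V^{*+}\times V^{*-}$, which does not meet $\Gamma_2$ by
(\ref{eqn_cones}). Hence $WF(E)\cap\Gamma_2=WF(\omega_2)$. As
$-\Gamma^\bullet_2$ does not meet $\Gamma_2$ either, the additional assumption
gives $WF(\omega_2)\subset\Gamma^\bullet_2$, and the graphs above can be chosen
with curves of the required type.
\end{proof*}

\section{Other fields and other regularity conditions}\label{sec_variants}

It is remarked in \cite{Sanders} that the theorem has analogues for
vector-valued fields, for anti-commutation relations and in the analytic
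category. We now check that our proof gives these too. We also weaken the
Hadamard condition so as to include the general cones of \cite{Fewster}.

In the anti-commuting case we follow \cite{Fewster} in considering even states,
i.e.~$\omega_n=0$ for odd $n$. The sum in (\ref{eqn_trunc}) then runs over
partitions into blocks of even size, and $\omega^T_n:=0$ for odd $n$. Each term
carries the sign $\mathrm{sgn}(P)$ of the permutation that lists the blocks one
after another, each in increasing order. The order of the blocks does not
affect this sign.

\begin{proposition}
Theorem \ref{thm_main} remains true after each of the following changes.
\begin{enumerate}
\item The test-functions are sections of a complex vector bundle of finite rank
with a conjugation $f\mapsto\bar f$, and wave front sets are the unions of
those of the components.
\item The state is even and $\Phi(f)\Phi(h)+\Phi(h)\Phi(f)=S(f,h)I$ for a
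distribution $S$.
\item The generalised Hadamard condition is replaced by the assumption that no
point $(x,-k;x,k)$ lies in $WF(\omega_2)$ together with $(x,k;x,-k)$.
\item The spacetime is analytic, the hypothesis is
$WF_A(\omega_2)\subset\Gamma_2$, and ``smooth'' is replaced by ``analytic'' in
the conclusion.
\end{enumerate}
\end{proposition}
\begin{proof*}
1. Multiply each $\chi_i$ by a member of a local frame of real sections. The
proof then applies to every component of $\omega^T_n$.

2. As $\omega$ is even, there is a unitary involution $\Theta$ of $\mathcal{D}$
that fixes $\Omega$ and anti-commutes with all $\Phi(f)$. Put
$\Phi_a(f):=\Theta^{\otimes(a-1)}\otimes\Phi(f)\otimes I^{\otimes(n-a)}$, so
that different copies anti-commute. On the left-hand side of
(\ref{eqn_colour}), sort the factors by the value of $c$, keeping the order
within each copy, and then expand in each copy. The signs from these two steps
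multiply to $\mathrm{sgn}(P)$, so (\ref{eqn_colour}) holds with this sign
inserted, and (\ref{eqn_Good}) follows as before. The anti-commutator of
$\Psi(f)$ and $\Psi(h)$ is $S(f,h)\sum_a\zeta^{2a}I=0$ for $n\ge3$. Moving
$\Psi(f_j)$ thus costs only a sign, and (\ref{eqn_CS}) is unchanged.

3. In a chart around $x$ let $K:=\{k\neq0:(x,-k;x,k)\in WF(\omega_2)\}$. This
cone is closed in $\R^D\setminus\{0\}$ and disjoint from $-K$. Put
$F:=\{k:\mathrm{dist}(k,K)\ge\mathrm{dist}(k,-K)\}$, or $F:=\R^D$ if $K$ is
empty. Then $F$ is a closed cone, $F\cap K=\emptyset$ and $F\cup-F=\R^D$.
Because $WF(\omega_2)$ is closed and the unit vectors in $F$ form a compact
set, $x$ has a neighbourhood $U$ such that $(y,-k;y',k)\notin WF(\omega_2)$ for
all $y,y'\in U$ and $k\in F$. Use this $F$ in the proof of lemma
\ref{lem_decay}.

4. We work in analytic charts and use three facts from \cite{Hoermander}
(theorem 1.4.2, lemma 8.4.4 and proposition 8.4.2). First, there are real
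cut-off functions $\chi_N$, $N\ge1$, supported in a given compact neighbourhood
$L$ of a point and equal to $1$ on a fixed smaller one, with
$|\partial^{\alpha+\beta}\chi_N|\le C_\alpha(C_\alpha N)^{|\beta|}$ for all
$\alpha$ and $|\beta|\le N$. Second, if $F$ is a closed cone and
$WF_A(v)\cap(L\times F)=\emptyset$, then for any such sequence
\begin{equation}\label{eqn_analytic}
|\widehat{\chi_Nv}(k)|\le C(CN/|k|)^N,\qquad k\in F,\quad N\ge1 .
\end{equation}
Third, $v$ is analytic near a point if it agrees, on a fixed neighbourhood,
with all members of a bounded sequence of compactly supported distributions
whose Fourier transforms obey the bound in (\ref{eqn_analytic}) for all $k$.

Replace each $\chi_i$ by such a sequence $\chi_{i,N}$, and hence $u$ by $u_N$.
The cut-off functions are bounded in $\Test$, so the $u_N$ form a bounded
sequence and the first factor in (\ref{eqn_CS}) is at most $C(1+|k|)^s$, with
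$C$ and the integer $s\ge0$ independent of $N$. The functions
$\chi_{j,N}\otimes\chi_{j,N}$ satisfy derivative bounds of the same form, so
(\ref{eqn_analytic}) may be used in the proof of lemma \ref{lem_decay}. After
enlarging $C$ we obtain
\[
|\hat u_N(k)|\le C(1+|k|)^s(CN/|k|)^{N/2}.
\]
Since $(N+s)^{N+s}\le(C'N)^N$ for a constant $C'$, the sequence $u_{2N+2s}$
obeys a bound of the form (\ref{eqn_analytic}) for $|k|\ge1$. For $|k|\le1$
such a bound follows from boundedness. Hence $\omega^T_n$ is analytic.
\end{proof*}

In cases 1, 2 and 4 corollary \ref{cor_mSC} follows as before. In case 2 the
distribution $S$ takes the place of $iE$, and in case 4 one uses that
(\ref{eqn_tensor}) also holds for $WF_A$ (\cite{Hoermander} section 8.5).

\section{Concluding remarks}\label{sec_concl}

Each hypothesis of the theorem has a single task in the proof. The commutation
relations make the $\Psi(f)$ commute, positivity gives the inequality
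(\ref{eqn_CS}), and the Hadamard condition makes its last factor small. The
exceptional role of $n=2$ also has a simple explanation: it is the only $n>1$
for which $\sum_a\zeta^{2a}\neq0$, and $\Psi=\Phi_2-\Phi_1$ then has the
commutator $2iE$. The symmetry of $\omega^T_n$ for $n\ge3$, which is proved by
induction in \cite{Sanders}, can be read off from proposition \ref{prop_Psi}.

Finally, the derivation of (\ref{eqn_CS}) is purely algebraic. It bounds
$|\omega^T_n(f_1,\ldots,f_n)|$ for $n\neq2$, arbitrary test-functions and any
index $j$, in every generalised free field state. It is therefore also
available for states that are not Hadamard.

\end{document}
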